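\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pos}{\mathcal{P}}
\newcommand{\ort}{\mathcal{O}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Wish}{\mathrm{W}}
\newcommand{\extWish}{\overline{\mathrm{W}}}
\newcommand{\invWish}{\mathrm{IW}}
\newcommand{\BetaII}{\mathrm{B}^{\mathrm{II}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eqd}{\stackrel{\mathrm{d}}{=}}

\begin{document}

\title[Converse Matsumoto-Yor and full-range Dufresne theorems]{A converse Matsumoto-Yor theorem and a full-range Dufresne identity for random walks on positive definite matrices}
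\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arista, Bisi and O'Connell showed that the Matsumoto-Yor type process of an invariant random walk on $d\times d$ positive definite matrices is Markov if the increments are Beta type II and the initial state is inverse Wishart.
For $d\ge2$ we prove that there is no other example with non-scalar increments, without assuming densities or moments.
For $d=1$ the same holds if the increments have an absolutely continuous component, and it fails in general.
We also extend the matrix Dufresne identity, in discrete and continuous time, to all values of the parameters: the inverse of the running sum converges to a Wishart matrix on a random subspace of explicit dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and literature}

Let $G$ be a geometric Brownian motion and let $H(t):=\int_0^tG(s)\diff s$.
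A theorem of Matsumoto and Yor~\cite{MY}, the exponential counterpart of Pitman's $2M-X$ theorem~\cite{Pit}, says that $GH^{-2}$ is Markov in its own filtration.
Dufresne's identity~\cite{Duf} says that, for negative drift, $1/H(\infty)$ is gamma distributed.
Rider and Valk\'o~\cite{RV} extended both results to Brownian motion on the cone $\pos_d$ of $d\times d$ real positive definite matrices, for drifts beyond a threshold depending on $d$.
O'Connell~\cite{OC} removed this restriction from the Markov property.

Arista, Bisi and O'Connell~\cite{ABO} found discrete-time analogues.
Let $(X(n),n\ge1)$ be i.i.d.\ orthogonally invariant random matrices in $\pos_d$, let $R(0)\in\pos_d$ be independent of them, and set
\begin{equation}\label{eq:RAS}
\begin{gathered}
R(n):=R(n-1)^{1/2}X(n)R(n-1)^{1/2},\qquad A(n):=\sum_{k=0}^nR(k),\\
S(n):=A(n-1)^{-1}R(n)A(n)^{-1}=A(n-1)^{-1}-A(n)^{-1}.
\end{gathered}
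\end{equation}
Suppose that $X(1)$ is Beta type II with parameters $\alpha,\beta>\frac{d-1}2$ and that $R(0)$ is inverse Wishart with parameter $\beta$ (see Section~\ref{subsec:laws}).
Then $S=(S(n),n\ge1)$ is Markov~\cite[Theorem~1.1]{ABO}.
If moreover $\beta-\alpha>\frac{d-1}2$, then $A(n)$ converges a.s.\ to an inverse Wishart matrix with parameter $\beta-\alpha$~\cite[Theorem~1.2]{ABO}.
In~\cite[Section~1.3]{ABO} it is asked whether walks with other distributions enjoy similar properties.

The closest converse result that we know of is due to H\'erent~\cite{Her}.
It concerns a different, scalar discretisation: among increments with a $C^1$ density supported on $\R_+$, the Rogers-Pitman criterion~\cite{RP} for the Markov property holds only for generalised inverse Gaussian laws.
Chhaibi and Defosseux~\cite{CD} extended the direct part of that theorem, together with its Dufresne identity, to symmetric cones.
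Matrix perpetuities such as $\lim_nA(n)$ are further studied in~\cite{GBLD,KS}.
The Dufresne identities in all of these works concern the regime where the sum or integral converges.

\subsection{Contributions of this work}

Our first main result turns the Matsumoto-Yor type theorem of~\cite{ABO} into a characterisation (see Theorem~\ref{thm:MY} for the full statement).

\begin{theorem}\label{thm:MYintro}
Let $d\ge2$ and suppose that $X(1)$ is not a.s.\ a multiple of the identity.
Then $S$ is Markov in its own filtration if and only if, for some $\alpha,\beta>\frac{d-1}2$, the increments are Beta type II with parameters $\alpha,\beta$ and $R(0)$ is inverse Wishart with parameter $\beta$ and an arbitrary scale matrix.

The same equivalence holds for $d=1$ if the law of $X(1)$ has an absolutely continuous component, or if $X(1)$ is non-constant and $R(0)$ is inverse gamma.
\end{theorem}

For $d\ge2$, nothing is assumed about densities, supports or moments, and $S$ is not assumed to be time-homogeneous or to satisfy an intertwining relation.
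Scalar increments have to be excluded (Remark~\ref{rem:scalar}), and for $d=1$ some hypothesis is needed even if the increments have no atoms (Proposition~\ref{prop:counter}).

The proof has three main steps.
A moment argument shows that the Markov property forces $S(n)$ and $A(n)$ to be conditionally independent given $S(n+1)$.
Together with the random rotations in the increments, this produces an absolutely continuous component in the law of $(R(n),A(n))$.
The conditional independence then becomes a functional equation, which we solve in the sense of distributions.

Our second main result removes the restriction on $\beta-\alpha$ from the Dufresne type identity.
The matrices $A(n)^{-1}$ decrease, so they have a limit even when $A(n)$ diverges.

\begin{theorem}\label{thm:Dintro}
For the walk of~\cite{ABO} with arbitrary $\alpha,\beta>\frac{d-1}2$, the matrix $\lim_nA(n)^{-1}$ has a.s.\ rank
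\[
\rho=\#\Big\{j\in\{1,\dots,d\}\colon j<\beta-\alpha+\tfrac{d+1}2\Big\}.
\]
Its range is uniformly distributed and, conditionally on the range, its restriction to it is a $\rho\times\rho$ Wishart matrix with parameter $\beta-\alpha+\frac{d-\rho}2$.
\end{theorem}

The case $\rho=d$ is the identity of~\cite{ABO}, which we use as an input in dimension $\rho$.
Theorem~\ref{thm:BM} is the corresponding extension of the Rider-Valk\'o identity to every drift.

Triangular decompositions are a standard tool for invariant matrix products, see~\cite{New} and~\cite[Appendix~C]{ABO}.
Ko{\l}odziejek and Szpojankowski~\cite{KS} use them to show that the compression of a matrix perpetuity to a fixed subspace is again a perpetuity.
A fixed subspace sees the largest Lyapunov exponents.
We triangularise the inverse walk backwards in time, which selects the smallest ones.

\subsection{Related aspects}

Theorem~\ref{thm:MYintro} leaves open the one-dimensional problem with purely singular increments and an initial state that is not inverse gamma.
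Proposition~\ref{prop:counter} shows that this problem has many degenerate solutions, and we do not classify them.
We also do not treat other symmetric cones, or increments that are not identically distributed.

The conditional independence behind Theorem~\ref{thm:MYintro} is a relative of the independence characterisations of Beta laws due to Seshadri and Weso{\l}owski~\cite{SW} and, for matrices with regular densities, to Ko{\l}odziejek~\cite{Kol}.
We use the former for the last case of the theorem.

\subsection{Organisation of the article}

Section~\ref{sec:scalar} explains the mechanism, and its limits, for $d=1$.
Section~\ref{sec:prelim} fixes the notation and introduces the coordinates in which we work.
The two main theorems are proved in Section~\ref{sec:main}, and the Brownian case in Section~\ref{sec:BM}.
Two analytic ingredients are deferred: Appendix~\ref{app:beta} solves the functional equation, and Appendix~\ref{app:ac} establishes absolute continuity.

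\section{Motivation: the scalar case}\label{sec:scalar}

Let $d=1$ and write $p=1/S(n)$, $a=A(n)$ and $q=1/S(n+1)$.
From~\eqref{eq:RAS} one finds
\[
X(n+1)=\frac{p+a}{q-a},\qquad\text{that is,}\qquad p+q=(p+a)\big(1+X(n+1)^{-1}\big).
\]
Thus the next value of $S$ is an observation of the hidden variable $p+a$, corrupted by independent multiplicative noise.
If $S$ is Markov, deconvolution suggests that the conditional law of $A(n)$ given the past of $S$ depends only on $S(n)$.
At time $n+1$, this makes $p$ and $a$ conditionally independent given $q$.

Suppose for the moment that all densities are smooth and positive, and let $f$ be that of $X(1)$.
Then $f\big(\frac{p+a}{q-a}\big)$ must be a product of functions each of which omits one of the three variables, so
\[
\partial_p\partial_a\partial_q\log f\Big(\frac{p+a}{q-a}\Big)=0 .
\]
This is a linear ordinary differential equation of order three for $\log f$, with solutions $1$, $\log x$ and $\log(1+x)$.
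Hence $f$ is a Beta type II density.
We will make this heuristic rigorous in every dimension.
The next result shows that regularity is a real issue.

\begin{proposition}\label{prop:counter}
Let $d=1$ and $R(0)=1$.
If $X(1)$ takes values in a compact subset of $(0,\infty)$ that is algebraically independent over $\mathbb{Q}$, then $S$ is Markov.
\end{proposition}

\begin{proof}
Consider two sequences of $n$ increments from this set that give the same value of $S(n)$.
Let $(r,b)$ and $(r',b')$ be the corresponding values of $(R(n),A(n-1))$.
Then $rb'(b'+r')=r'b(b+r)$, and by algebraic independence this is an identity of polynomials in the increments.
Here $r,r'$ are monomials and $b,b'$ have constant term $1$.
The terms of lowest degree give $r=r'$, and then $b=b'$.
So $S(n)$ determines the state $(R(n),A(n))$, continuously by compactness.
Since $(R,A)$ is Markov, so is $S$.
\end{proof}

Perfect algebraically independent sets exist~\cite{Myc}, so these examples include laws without atoms.

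\section{Preliminaries}\label{sec:prelim}

\subsection{Positive definite matrices}

We write $\Sym_d$, $\GL_d$ and $\ort_d$ for the real symmetric, invertible and orthogonal $d\times d$ matrices, $|x|$ for the determinant, and $x<y$ if $y-x\in\pos_d$.
A matrix is \emph{scalar} if it is a multiple of the identity $I$.
Set $\delta:=\frac{d+1}2$.
If $\diff x$ is the Lebesgue measure on $\Sym_d$, then $\mu(\diff x):=|x|^{-\delta}\diff x$ is invariant on $\pos_d$ under inversion and under $x\mapsto g^\top xg$, $g\in\GL_d$.
Unless otherwise stated, absolute continuity refers to the Lebesgue measure.

The \emph{Cholesky factor} of $x\in\pos_d$ is the upper triangular $u$ with positive diagonal such that $x=u^\top u$.
Let $x^{[j]}$ be the leading $j\times j$ block of $x$.
For upper triangular $u,v$,
\begin{equation}\label{eq:blocks}
(uv)^{[j]}=u^{[j]}v^{[j]},\qquad (u^\top xu)^{[j]}=(u^{[j]})^\top x^{[j]}u^{[j]}.
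\end{equation}
We will also use that, for each $y\in\pos_d$,
\begin{equation}\label{eq:diffeo}
c\mapsto c^{1/2}yc^{1/2}\quad\text{is a diffeomorphism of }\pos_d .
\end{equation}
Indeed, $c^{1/2}yc^{1/2}=z$ is equivalent to $y^{1/2}c^{1/2}y^{1/2}=(y^{1/2}zy^{1/2})^{1/2}$.

\subsection{Orthogonally invariant distributions}\label{subsec:laws}

A random matrix $X$ is \emph{$\ort_d$-invariant} if $k^\top Xk\eqd X$ for all $k\in\ort_d$.
The \emph{Wishart} law $\Wish_d(\beta)$ and the \emph{Beta type II} law $\BetaII_d(\alpha,\beta)$ are, respectively,
\[
\Gamma_d(\beta)^{-1}|x|^\beta e^{-\tr[x]}\mu(\diff x),\qquad
B_d(\alpha,\beta)^{-1}|x|^\alpha|I+x|^{-\alpha-\beta}\mu(\diff x).
\]
The normalising constants are finite exactly when the parameters exceed $\frac{d-1}2$.
Both laws are $\ort_d$-invariant, and inversion maps $\BetaII_d(\alpha,\beta)$ to $\BetaII_d(\beta,\alpha)$.
For $\sigma\in\pos_d$, the \emph{inverse Wishart} law $\invWish_d(\beta;\sigma)$ is that of $\sigma^{1/2}W^{-1}\sigma^{1/2}$ with $W\sim\Wish_d(\beta)$.
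Its image under inversion is proportional to $|u|^\beta e^{-\tr[\sigma u]}\mu(\diff u)$.

We recall the Bartlett type decompositions of~\cite[Appendix~B]{ABO}.

\begin{lemma}\label{lem:bartlett}
Let $u,v$ be upper triangular with positive diagonals and jointly independent entries.
Suppose that the entries above the diagonal are $\mathcal N(0,1/2)$, and that $u_{jj}^2\sim\Wish_1(\beta-\frac{j-1}2)$ and $v_{jj}^2\sim\Wish_1(\alpha-\frac{d-j}2)$.
Then $u$ is the Cholesky factor of a $\Wish_d(\beta)$ matrix, and $uv^{-1}$ is that of a $\BetaII_d(\beta,\alpha)$ matrix.
\end{lemma}

\subsection{Invariant random walks on $\pos_d$}

If $X$ is $\ort_d$-invariant, then
\begin{equation}\label{eq:root}
g^\top Xg\eqd y^{1/2}Xy^{1/2}\qquad\text{whenever } g^\top g=y\in\pos_d,
\end{equation}
because $gy^{-1/2}$ is orthogonal.
Consequently (cf.~\cite[Proposition~3.1]{ABO}), the walk $R$ can be realised as
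\begin{equation}\label{eq:product}
R(n)=g_n^\top g_n,\qquad g_n:=h_n\cdots h_1h_0,
\end{equation}
for any independent $h_0,h_1,\dots$ with $h_0^\top h_0\eqd R(0)$ and $h_n^\top h_n\eqd X(n)$.
Moreover, for $g\in\GL_d$, the process $g^\top Rg$ is a walk with the same increment law.

It is convenient to replace $R(n)$ with
\[
L(n):=S(n)^{-1},\quad n\ge1,\qquad L(0):=0.
\]
Since $L(n)=A(n)R(n)^{-1}A(n-1)$ for $n\ge1$, we have for all $n\ge0$
\begin{equation}\label{eq:L}
L(n)+A(n)=A(n)R(n)^{-1}A(n),\qquad L(n+1)-A(n)=A(n)R(n+1)^{-1}A(n).
\end{equation}
Let $D:=\{(r,a)\colon 0<r<a\}$.
By~\eqref{eq:L}, for $n\ge1$, the pair $(L(n),A(n))$ is the image of $(R(n),A(n))$ under a diffeomorphism $D\to\pos_d^2$.
Likewise, $(A(n),L(n+1))$ is the image of $(R(n+1),A(n+1))$ under a diffeomorphism $D\to D$.

\begin{lemma}\label{lem:step}
Given $R(0),\dots,R(n)$, with $(L(n),A(n))=(p,a)$, the matrix $L(n+1)$ is distributed as
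\[
a+(p+a)^{1/2}\,Y\,(p+a)^{1/2},\qquad Y\eqd X(1)^{-1}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:L}, $L(n+1)-a=g^\top X(n+1)^{-1}g$, where $g:=R(n)^{-1/2}a$ satisfies $g^\top g=p+a$.
Now apply~\eqref{eq:root}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Converse Matsumoto-Yor type theorem}

Consider the processes~\eqref{eq:RAS}, with i.i.d.\ $\ort_d$-invariant increments and an arbitrary independent initial state.
We assume one of the following:
\begin{enumerate}
\item[(H1)] $d\ge2$ and $X(1)$ is not a.s.\ scalar;
\item[(H2)] $d=1$ and the law of $X(1)$ has a non-zero absolutely continuous part;
\item[(H3)] $d=1$, $X(1)$ is not a.s.\ constant and $R(0)$ has an inverse gamma law.
\end{enumerate}
For $\alpha,\beta>\frac{d-1}2$ and $\sigma,s\in\pos_d$, define
\begin{align*}
P(s;\diff t)&:=B_d(\alpha,\beta)^{-1}|s|^\beta|t|^\alpha|s+t|^{-\alpha-\beta}\mu(\diff t),\\
\varphi_\sigma(s)&:=\int_{\pos_d}|u|^\beta|u+s|^{-\alpha}e^{-\tr[\sigma u]}\mu(\diff u).
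\end{align*}
The integral is finite, since $|u+s|\ge|s|$.

\begin{theorem}\label{thm:MY}
Under {\rm(H1)}, {\rm(H2)} or {\rm(H3)}, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $S$ is a (possibly time-inhomogeneous) Markov process in its own filtration;
\item for every $n\ge1$, $S(n)$ and $A(n)$ are conditionally independent given $S(n+1)$;
\item $X(1)\sim\BetaII_d(\alpha,\beta)$ and $R(0)\sim\invWish_d(\beta;\sigma)$ for some $\alpha,\beta>\frac{d-1}2$ and $\sigma\in\pos_d$.
\end{enumerate}
In this case, $S$ is time-homogeneous with transition kernel
\begin{equation}\label{eq:kernel}
\frac{\varphi_\sigma(t)}{\varphi_\sigma(s)}\,e^{-\tr[\sigma t]}P(s;\diff t).
\end{equation}
\end{theorem}

Up to a change of scale, the implication (iii)$\Rightarrow$(i) and the kernel~\eqref{eq:kernel} are the theorem of~\cite{ABO}.

\begin{rem}\label{rem:scalar}
If $X(n)=x(n)I$, then $S(n)=s(n)\Theta$, where $\Theta:=R(0)^{-1}/\tr[R(0)^{-1}]$ and $s$ is the one-dimensional process with increments $x(n)$ and initial state $1/\tr[R(0)^{-1}]$.
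So, conditionally on $\Theta$, the problem is one-dimensional.
For instance, if $R(0)\sim\invWish_d(\beta;I)$, then $\tr[R(0)^{-1}]\sim\Wish_1(d\beta)$ is independent of $\Theta$, and $x(n)\sim\BetaII_1(\alpha,d\beta)$ makes $S$ Markov.
Thus scalar increments cannot be allowed in (H1).
\end{rem}

We begin with the deconvolution step, which holds for every walk.

\begin{proposition}\label{prop:filter}
Condition {\rm(i)} implies condition {\rm(ii)}.
\end{proposition}

\begin{proof}
For $m\in\{0,1,\dots\}^d$ let $\Delta_m(x):=\prod_j|x^{[j]}|^{m_j}$.
The functions $f(x)=\Delta_m(g^\top xg)$, over all $m$ and all $g\in\GL_d$, span the polynomials on $\Sym_d$~\cite[Theorem~XI.2.4]{FK}.
Let $V:=(I+X(1)^{-1})^{-1}$, which is $\ort_d$-invariant and satisfies $0<V<I$.
If $y\in\pos_d$ and $u$ is the Cholesky factor of $g^\top yg$, then~\eqref{eq:root} and~\eqref{eq:blocks} give
\[
\E f(y^{1/2}Vy^{1/2})=\E\Delta_m(u^\top Vu)=c_mf(y),\qquad c_m:=\E\Delta_m(V)>0.
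\]

Fix $n\ge1$ and set $Z:=(L(n)+A(n))^{-1}$ and $Z':=(L(n)+L(n+1))^{-1}$.
Both lie between $0$ and $S(n)$.
By Lemma~\ref{lem:step}, given the walk up to time $n$, with $Z=y$, the matrix $Z'$ is distributed as $y^{1/2}Vy^{1/2}$.
Hence, by (i),
\begin{align*}
c_m\E[f(Z)\mid S(1),\dots,S(n)]&=\E[f(Z')\mid S(1),\dots,S(n)]\\
&=\E[f(Z')\mid S(n)]=c_m\E[f(Z)\mid S(n)].
\end{align*}
Compactly supported laws are determined by their moments.
Therefore the conditional law of $Z$, and so of $A(n)$, given $S(1),\dots,S(n)$ depends only on $S(n)$.

At time $n+1$, this shows that $A(n+1)$ and $S(n)$ are conditionally independent given $S(n+1)$.
As $A(n)^{-1}=A(n+1)^{-1}+S(n+1)$, we obtain (ii).
\end{proof}

The increments will be identified through the following characterisation, proved in Appendix~\ref{app:beta}.

\begin{proposition}\label{prop:beta}
Let $(L,A)$ be a random element of $\pos_d^2$ whose law has a non-zero absolutely continuous part.
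Let $Y\in\pos_d$ be $\ort_d$-invariant and independent of $(L,A)$, and set $L':=A+(L+A)^{1/2}Y(L+A)^{1/2}$.
If $L$ and $A$ are conditionally independent given $L'$, then $Y\sim\BetaII_d(\beta,\alpha)$ for some $\alpha,\beta>\frac{d-1}2$.
\end{proposition}

Its hypothesis is supplied by the next statement.

\begin{proposition}\label{prop:ac}
Assume {\rm(ii)} and one of {\rm(H1)--(H3)}.
Then, for some $n\ge1$, the law of $(R(n),A(n))$ has a non-zero absolutely continuous part.
\end{proposition}

\begin{proof}
The case (H1) is the subject of Appendix~\ref{app:ac}.
Under (H2) we may take $n=2$ since, for fixed $R(0)$, the map $(X(1),X(2))\mapsto(R(2),A(2))$ is a diffeomorphism onto an open set.

Assume (H3), say $R(0)\sim\invWish_1(\beta;\sigma)$.
Put $\xi:=X(2)/(1+X(2))$, $\eta:=1/(1+X(1))$, $y:=S(2)A(1)$ and $z:=S(2)/S(1)$.
A direct calculation gives
\[
\frac1{1+z}=1-\xi\eta,\qquad 1-y=\frac{1-\xi}{1-\xi\eta},\qquad
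T:=\frac1{R(0)S(2)}=\frac1y+\frac1z=\xi\,\frac{1+z}{yz}.
\]
In particular $(y,z)$ is independent of $R(0)$.
If $\omega$ is its law, then its conditional law given $S(2)=t$ is proportional to
\[
T^\beta e^{-\sigma tT}\omega=\big(y^{-\beta}e^{-\sigma t/y}\big)\big((1+1/z)^\beta e^{-\sigma t/z}\big)\,\xi^\beta\omega .
\]
By (ii), this is a product measure for a.e.\ $t$.
So $y$ and $z$ are independent under the probability measure with density proportional to $\xi^\beta$.
Under that measure $\xi$ and $\eta$ are still independent and non-constant, and the law of $\eta$ is unchanged.

By~\cite{SW} (see also~\cite{Kol}), if $\xi,\eta\in(0,1)$ are independent and non-constant and $1-\xi\eta$ is independent of $(1-\xi)/(1-\xi\eta)$, then $\xi$ and $\eta$ have Beta laws.
Hence $X(1)$ has a density, and (H2) holds.
\end{proof}

To identify the initial state, we compute the law of $S$ for a fixed value of $R(0)$.

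\begin{lemma}\label{lem:joint}
Let $X(1)\sim\BetaII_d(\alpha,\beta)$.
Given $R(0)^{-1}=u_0$, the law of $(S(1),\dots,S(n))$ is
\[
|u_0|^{\delta-\beta}\,|u_n|^{\beta-\delta}|u_n+s_n|^{-\alpha}\mathbf 1_{\pos_d}(u_n)\;
\frac{|s_1|^\alpha\mu(\diff s_1)}{B_d(\alpha,\beta)}\prod_{k=2}^nP(s_{k-1};\diff s_k),
\]
where $u_k:=u_0-s_1-\dots-s_k$ is the value of $A(k)^{-1}$.
\end{lemma}

\begin{proof}
The conditional law in Lemma~\ref{lem:step} is now
\[
B_d(\alpha,\beta)^{-1}|p+a|^\alpha|q-a|^{\beta-\delta}|p+q|^{-\alpha-\beta}\mathbf 1_{\pos_d}(q-a)\diff q .
\]
For $k\ge2$, substitute $p=s_{k-1}^{-1}$, $a=u_{k-1}^{-1}$ and $q=s_k^{-1}$, so that $\diff q=|s_k|^{-\delta}\mu(\diff s_k)$.
The conditional law of $S(k)$ becomes
\[
\Big(\frac{|u_{k-2}|}{|u_{k-1}|}\Big)^{\alpha}\Big(\frac{|u_k|}{|u_{k-1}|}\Big)^{\beta-\delta}\mathbf 1_{\pos_d}(u_k)\,P(s_{k-1};\diff s_k).
\]
For $k=1$ we have $p=0$, and we obtain
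\[
|u_0|^{-\alpha}\Big(\frac{|u_1|}{|u_0|}\Big)^{\beta-\delta}\mathbf 1_{\pos_d}(u_1)\frac{|s_1|^\alpha\mu(\diff s_1)}{B_d(\alpha,\beta)}.
\]
The product over $k$ telescopes.
\end{proof}

\begin{lemma}\label{lem:initial}
If $X(1)\sim\BetaII_d(\alpha,\beta)$ and {\rm(ii)} holds for $n=1$, then $R(0)\sim\invWish_d(\beta;\sigma)$ for some $\sigma\in\pos_d$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $R(0)^{-1}$.
Define Radon measures on $\pos_d$ by $\vartheta(\diff u):=|u|^{\delta-\beta}\nu(\diff u)$ and $\vartheta_s(B):=\vartheta(s+B)$.
By Lemma~\ref{lem:joint}, the law of $(S(1),S(2),A(2)^{-1})$ has the form
\[
w_1(s,t)\,w_2(t,v)\,\vartheta_{s+t}(\diff v)\diff s\diff t,
\]
with $w_1,w_2$ continuous and positive.
By (ii), $\vartheta_{s+t}(\diff v)\diff s$ is therefore a product measure (possibly zero) for a.e.\ $t\in\pos_d$.

For $f,g\in C_c^\infty(\pos_d)$, the integral of $f(s)g(v)$ against this measure is $J_t(f,g):=\int(f*g)(u-t)\,\vartheta(\diff u)$.
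This is continuous in $t$ up to $t=0$, so
\[
J_0(f,g)J_0(f_0,g_0)=J_0(f,g_0)J_0(f_0,g)
\]
for all test functions.
Since $\vartheta\neq0$, we may fix $f_0,g_0\ge0$ with $J_0(f_0,g_0)=1$.
Then, for every $s\in\pos_d$, we have $\vartheta_s(\diff v)=\chi_1(s)\chi_2(v)\diff v$, with the smooth functions
\[
\chi_1(s):=\int g_0(u-s)\,\vartheta(\diff u),\qquad \chi_2(v):=\int f_0(u-v)\,\vartheta(\diff u).
\]
The sets $s+\pos_d$ cover $\pos_d$, so $\vartheta$ has a smooth density $\chi$, and $\chi(s+v)=\chi_1(s)\chi_2(v)$.

If $\chi(u)>0$, then $\chi_1$ and $\chi_2$ are positive on $\{0<s<u\}$, and so $\chi$ is positive on $\{0<s<2u\}$.
By iteration, $\chi>0$ everywhere.
Differentiating $\log\chi(s+v)$ in $s$ and in $v$ shows that $\log\chi$ is affine.
Thus $\nu$ is proportional to $|u|^\beta e^{-\tr[\sigma u]}\mu(\diff u)$ for some $\sigma\in\Sym_d$, and finiteness of $\nu$ forces $\sigma\in\pos_d$.
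\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MY}]
Proposition~\ref{prop:filter} gives (i)$\Rightarrow$(ii).

Assume (ii) and take $n$ from Proposition~\ref{prop:ac}.
Then the law of $(L(n),A(n))$ has a non-zero absolutely continuous part.
By Lemma~\ref{lem:step} and Proposition~\ref{prop:beta}, $X(1)\sim\BetaII_d(\alpha,\beta)$, and Lemma~\ref{lem:initial} gives (iii).

Assume (iii).
Integrate the formula of Lemma~\ref{lem:joint} over $u_0$, taking $u_n$ as the variable of integration.
The law of $(S(1),\dots,S(n))$ is found to be
\[
\frac{|\sigma|^\beta\,\varphi_\sigma(s_n)}{\Gamma_d(\beta)B_d(\alpha,\beta)}\,|s_1|^\alpha e^{-\tr[\sigma s_1]}\mu(\diff s_1)\prod_{k=2}^ne^{-\tr[\sigma s_k]}P(s_{k-1};\diff s_k).
\]
This proves (i) and~\eqref{eq:kernel}.
\end{proof}

\subsection{Dufresne type identity for all parameters}

For $\theta\in\R$, let
\begin{equation}\label{eq:rho}
\rho:=\#\{j\in\{1,\dots,d\}\colon j<\theta+\delta\},\qquad \theta_j:=\theta+\frac{d-j}2 .
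\end{equation}
If $\rho\ge1$, then $\theta_\rho>\frac{\rho-1}2$.
We denote by $\extWish_d(\theta)$ the law of $k^\top(W\oplus0_{d-\rho})k$, where $W\sim\Wish_\rho(\theta_\rho)$ and $k$ is an independent Haar distributed element of $\ort_d$.
For $\rho=0$ this is the point mass at $0$.
For $\theta>\frac{d-1}2$ it is $\Wish_d(\theta)$.

\begin{theorem}\label{thm:Dufresne}
Let $\alpha,\beta>\frac{d-1}2$, $X(1)\sim\BetaII_d(\alpha,\beta)$ and $R(0)\sim\invWish_d(\beta;I)$.
Then $A(n)^{-1}$ converges a.s.\ to a matrix with law $\extWish_d(\beta-\alpha)$.
\end{theorem}

\begin{rem}
For a general scale $\sigma$, the limit is multiplied on both sides by $\sigma^{-1/2}$.
Note that $\extWish_d(\theta)$ is not obtained by continuing the Laplace transform $|I+x|^{-\theta}$ of $\Wish_d(\theta)$.
For $d=2$ and $\alpha=\beta$, continuation would give the zero matrix.
The true limit is the projection onto a uniform line, multiplied by an independent gamma variable of parameter $1/2$.
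\end{rem}

Let $\tau_0,\tau_1,\dots$ be independent, with $\tau_0$ the Cholesky factor of a $\Wish_d(\beta)$ matrix and $\tau_n$, $n\ge1$, that of a $\BetaII_d(\beta,\alpha)$ matrix.
Set
\begin{equation}\label{eq:hatA}
\gamma(n):=\tau_n^{-1}\cdots\tau_0^{-1},\qquad \hat A(n):=\sum_{m=0}^n\gamma(m)^\top\gamma(m).
\end{equation}

\begin{lemma}\label{lem:triangular}
For every $n$, the spectra of $A(n)$ and $\hat A(n)$ have the same law.
\end{lemma}

\begin{proof}
Put $X(0):=R(0)$ and use~\eqref{eq:product} with $h_j:=k_jX(j)^{1/2}$, where the $k_j$ are independent Haar orthogonal matrices.
Fix $n$ and let $o_n:=I$.
For $j=n,n-1,\dots,0$, factorise
\[
h_j^{-1}o_j=o_{j-1}\tau_j,
\]
with $o_{j-1}\in\ort_d$ and $\tau_j$ upper triangular with positive diagonal.
Then $\tau_j^\top\tau_j=o_j^\top k_jX(j)^{-1}k_j^\top o_j$, and $o_j$ is a function of $h_{j+1},\dots,h_n$.
By invariance, $\tau_j$ is independent of $h_{j+1},\dots,h_n$ and $\tau_j^\top\tau_j\eqd X(j)^{-1}$.
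So $\tau_0,\dots,\tau_n$ have the joint law prescribed above.

Finally, $h_j=o_j\tau_j^{-1}o_{j-1}^\top$, so $g_m=o_m\gamma(m)o_{-1}^\top$ for $m\le n$.
Hence $A(n)=o_{-1}\hat A(n)o_{-1}^\top$.
\end{proof}

The next lemma is deterministic.
It holds, with the same proof, for a continuous path $\gamma$ if sums are replaced with integrals.

\begin{lemma}\label{lem:limit}
Let $\gamma(n)$, $n\ge0$, be invertible upper triangular matrices, let $\hat A(n):=\sum_{m\le n}\gamma(m)^\top\gamma(m)$, and let $0\le\rho\le d$.
Suppose that $\hat A(n)^{[\rho]}\to a\in\pos_\rho$ and that $\sum_n\gamma(n)_{jj}^2=\infty$ for all $j>\rho$.
Then $\hat A(n)^{-1}\to a^{-1}\oplus0_{d-\rho}$.
\end{lemma}

\begin{proof}
Let $u$ be the decreasing limit of $\hat A(n)^{-1}$, and let $\mathcal E(v):=\sup_nv^\top\hat A(n)v$ for $v\in\R^d$.
If the last non-zero coordinate of $v$ has index $j>\rho$, then $(\gamma(n)v)_j=\gamma(n)_{jj}v_j$, so $\mathcal E(v)=\infty$.
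Otherwise $\mathcal E(v)=v^\top(a\oplus0)v$.
It therefore suffices to prove that
\[
z^\top uz=\sup_v\big(2z^\top v-\mathcal E(v)\big),\qquad z\in\R^d,
\]
since the right-hand side equals $z^\top(a^{-1}\oplus0)z$.

The inequality $\ge$ follows from $z^\top\hat A(n)^{-1}z=\sup_v(2z^\top v-v^\top\hat A(n)v)$.
For the converse, let $v_n:=\hat A(n)^{-1}z$, which tends to $v:=uz$.
For $m\le n$ we have $v_n^\top\hat A(m)v_n\le z^\top v_n$.
Letting $n\to\infty$ and then $m\to\infty$ gives $\mathcal E(v)\le z^\top v$, so $2z^\top v-\mathcal E(v)\ge z^\top uz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dufresne}]
Let $\theta:=\beta-\alpha$, and suppose first that $\rho\ge1$.
By~\eqref{eq:blocks} and Lemma~\ref{lem:bartlett}, $\hat A^{[\rho]}$ is the process~\eqref{eq:hatA} in dimension $\rho$, with parameters $\alpha':=\alpha-\frac{d-\rho}2$ and $\beta$.
Both exceed $\frac{\rho-1}2$, and so does $\beta-\alpha'=\theta_\rho$.
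By Lemma~\ref{lem:triangular} and~\cite[Theorem~1.2]{ABO}, both applied in dimension $\rho$, the spectrum of $\hat A(n)^{[\rho]}$ converges in law to that of an $\invWish_\rho(\theta_\rho;I)$ matrix.
Being increasing, $\hat A(n)^{[\rho]}$ then converges a.s.\ to a finite limit whose spectrum has this law.

Now let $\rho\ge0$ and $j>\rho$.
By Lemma~\ref{lem:bartlett}, $\log\gamma(n)_{jj}^2$ is a real random walk with non-degenerate integrable steps of mean
\[
\psi\Big(\alpha-\frac{d-j}2\Big)-\psi\Big(\beta-\frac{j-1}2\Big),
\]
where $\psi$ is the digamma function.
The two arguments differ by $j-\delta-\theta\ge0$, so the mean is non-negative.
Hence the walk has $\limsup$ equal to $+\infty$ a.s., also when the mean is zero, and $\sum_n\gamma(n)_{jj}^2=\infty$.

By Lemmas~\ref{lem:triangular} and~\ref{lem:limit}, the spectrum of the decreasing limit $\lim_nA(n)^{-1}$ is distributed as that of $W\oplus0_{d-\rho}$, with $W\sim\Wish_\rho(\theta_\rho)$.
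This limit is $\ort_d$-invariant, because each $A(n)$ is.
An $\ort_d$-invariant law is determined by the law of the spectrum, so the proof is complete.
\end{proof}

\section{Brownian motion on $\pos_d$}\label{sec:BM}

The same method applies in continuous time.
Let $B$ be a $d\times d$ matrix of independent driftless Brownian motions of variance $1/2$.
For $\theta\in\R$, let $M$ solve the Stratonovich equation
\[
\partial M(t)=\big(\partial B(t)-\tfrac\theta2I\,\partial t\big)M(t),\qquad M(0)=I,
\]
and set $H(t):=\int_0^tM(s)^\top M(s)\diff s$.
In this normalisation, the Rider-Valk\'o identity~\cite[Theorem~1]{RV} states that $H(\infty)^{-1}\sim\Wish_d(\theta)$ for $\theta>\frac{d-1}2$.

\begin{theorem}\label{thm:BM}
For every $\theta\in\R$, $H(t)^{-1}$ converges a.s., as $t\to\infty$, to a matrix with law $\extWish_d(\theta)$.
\end{theorem}

\begin{proof}
Fix $T>0$.
By time reversal, $N(s):=M(T-s)M(T)^{-1}$, $0\le s\le T$, solves the same equation with $-\theta$ in place of $\theta$, driven by $B(T-s)-B(T)$.
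Let $\tau(s)$ be the Cholesky factor of $C(s):=N(s)^\top N(s)$, and set
\[
\gamma(t):=\tau(T-t)\tau(T)^{-1},\qquad \hat A(t):=\int_0^t\gamma(s)^\top\gamma(s)\diff s .
\]
As $M(t)=N(T-t)N(T)^{-1}$, the matrices $H(T)$ and $\hat A(T)$ are orthogonally conjugate.
By orthogonal invariance, the increments $\tau(s')\tau(s)^{-1}$ are independent and stationary.
So the laws of $\gamma$ for different $T$ are consistent, and we may regard $\gamma$ as defined on $[0,\infty)$, again with independent stationary multiplicative increments.

By It\^o's formula, $C$ has drift $(\theta+\frac{d+1}2)C$ and covariations
\[
\diff\langle C_{ab},C_{ce}\rangle=(C_{ac}C_{be}+C_{ae}C_{bc})\diff s .
\]
Since $\theta+\frac{d+1}2=\theta_j+\frac{j+1}2$, the block $C^{[j]}$ is the same diffusion in dimension $j$, with parameter $\theta_j$.
By~\eqref{eq:blocks}, the analogous statement holds for $\gamma^{[j]}$ and $\hat A^{[j]}$.
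If $\rho\ge1$, the Rider-Valk\'o identity in dimension $\rho$ therefore shows that $\hat A(t)^{[\rho]}$ increases to a finite limit, whose inverse has the spectral law of $\Wish_\rho(\theta_\rho)$.

Next, $\log|C^{[j]}|$ is a Brownian motion with drift $j\theta_j$, and $\tau_{jj}^2=|C^{[j]}|/|C^{[j-1]}|$.
So $\log\gamma_{jj}^2$ is a continuous L\'evy process with drift $(j-1)\theta_{j-1}-j\theta_j=j-\delta-\theta$.
For $j>\rho$ this drift is non-negative, and hence $\int_0^\infty\gamma(t)_{jj}^2\diff t=\infty$ a.s.
Lemma~\ref{lem:limit} and the $\ort_d$-invariance of $H(T)$ conclude the proof as before.
\end{proof}

\appendix

\section{A characterisation of the Beta type II distribution}\label{app:beta}

Here we prove Proposition~\ref{prop:beta}.
We write $(p,a,q)$ for the values of $(L,A,L')$.
The following lemma is also used in Appendix~\ref{app:ac}.

\begin{lemma}\label{lem:domination}
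Let $\Pi$ be a law on $\pos_d^3$ under which $p$ and $a$ are conditionally independent given $q$, and let $\Pi'\le\Pi$ be a non-zero measure.
Let $\Pi''$ be the measure with the same $(p,q)$- and $(a,q)$-marginals as $\Pi'$ under which $p$ and $a$ are conditionally independent given $q$.
Then $\Pi'\ll\Pi''$.
\end{lemma}

\begin{proof}
Write $\Pi=\nu(\diff q)K_1(q;\diff p)K_2(q;\diff a)$ and $\Pi'=\phi\,\Pi$.
Let $\phi_1(p,q)$, $\phi_2(a,q)$ and $\phi_0(q)$ be the integrals of $\phi$ against $K_2$, $K_1$ and $K_1\otimes K_2$, respectively.
Then $\Pi''=(\phi_1\phi_2/\phi_0)\,\Pi$, with $0/0:=0$, and the sets $\{\phi_i=0\}$ are $\Pi'$-null.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
Let $\Pi$ be the law of $(L,A,L')$.
Let $m(p,a)$ be a finite Borel density of the absolutely continuous part of the law of $(L,A)$, and let $E:=\{m>0\}$.
Let $\Pi'\le\Pi$ be obtained by replacing the law of $(L,A)$ with $m(p,a)\diff p\diff a$.

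\smallskip
\emph{Step 1: $Y$ has a density.}
Given $Y=y$, and with $c:=p+a$, we have
\begin{equation}\label{eq:twoforms}
q-a=c^{1/2}yc^{1/2},\qquad q+p=c^{1/2}(I+y)c^{1/2}.
\end{equation}
By~\eqref{eq:diffeo}, both $(p,a)\mapsto(a,q)$ and $(p,a)\mapsto(p,q)$ are diffeomorphisms onto open sets.
So the corresponding marginals of $\Pi'$ are absolutely continuous.
Then so is $\Pi''$ and, by Lemma~\ref{lem:domination}, so is $\Pi'$.
Disintegrating $\Pi'$ over $(p,a)$, we see that $Y$ has a density $f$ with respect to $\mu$.
We take $f$ to be Borel, finite and $\ort_d$-invariant.

\smallskip
\emph{Step 2: a functional equation.}
Let $y(p,a,q):=c^{-1/2}(q-a)c^{-1/2}$.
The Lebesgue density of $\Pi'$ is
\[
h(p,a,q):=m(p,a)\,f(y(p,a,q))\,|q-a|^{-\delta}\mathbf 1_{\pos_d}(q-a).
\]
The measure $\Pi-\Pi'$ has a singular $(p,a)$-marginal, so $\Pi'$ is the absolutely continuous part of $\Pi=\nu(\diff q)K_1(q;\diff p)K_2(q;\diff a)$.
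This part is obtained by replacing each of $\nu$, $K_1$, $K_2$ with its own absolutely continuous part.
So $h$ is a.e.\ a function of $(p,q)$ times a function of $(a,q)$, and therefore
\begin{equation}\label{eq:FE}
h(p,a,q)\,h_0(q)=h_1(p,q)\,h_2(a,q)\qquad\text{a.e.},
\end{equation}
where $h_1:=\int h\diff a$, $h_2:=\int h\diff p$ and $h_0:=\iint h\diff p\diff a$.
Note that $h_0$ is integrable.

\smallskip
\emph{Step 3: $\log f$ is locally integrable.}
By the theorems of Fubini and Lebesgue, a.e.\ $(p_0,a_0)\in E$ has the following properties: \eqref{eq:FE} holds at $(p_0,a_0,q)$ for a.e.\ $q$; $a_0$ is a density point of $\{m(p_0,\cdot)>0\}$; and $p_0$ is a density point of $\{m(\cdot,a_0)>0\}$.
Fix such a pair.

Suppose that $\{f>0\}$ has positive upper Lebesgue density at $y_*\in\pos_d$.
We claim that $1/f$ is integrable near $y_*$.
Define $q_*$ by $y(p_0,a_0,q_*)=y_*$.
By~\eqref{eq:diffeo} and~\eqref{eq:twoforms}, $a\mapsto y(p_0,a,q)$ is a diffeomorphism onto an open set, depending smoothly on $q$.
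For a small ball $\mathcal B$ around $a_0$, consider
\[
q\mapsto\int_{\mathcal B}\min\{m(p_0,a),1\}\,\min\{f(y(p_0,a,q)),1\}\diff a .
\]
This function is continuous near $q_*$, as one sees by approximating $\min\{f,1\}$ in $L^1_{\rm loc}$ by continuous functions.
It is positive at $q_*$, because a set of density one at $a_0$ and a set of positive upper density at $a_0$ meet in positive measure inside $\mathcal B$.
So $h_1(p_0,\cdot)$ is bounded away from zero near $q_*$.
The same argument with $p\mapsto y(p,a_0,q)$ applies to $h_2(a_0,\cdot)$.
By~\eqref{eq:FE}, $1/f(y(p_0,a_0,q))$ is at most a constant times $h_0(q)$ for a.e.\ $q$ near $q_*$, which proves the claim.

Let $O$ be the open set of points of $\pos_d$ near which $1/f$ is integrable.
It contains the density points of $\{f>0\}$, so it is non-empty.
If $O\neq\pos_d$, some open ball in $O$ has a boundary point $y_*\in\pos_d\setminus O$.
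But $\{f>0\}$ has upper density at least $1/2$ at $y_*$, contradicting the claim.
Hence $O=\pos_d$, and $|\log f|\le f+1/f$ is locally integrable.

\smallskip
\emph{Step 4: a differential equation.}
For $c,e\in\pos_d$, let $\Phi(c,e):=\log f(c^{-1/2}ec^{-1/2})$.
Since $f$ depends only on the spectrum,
\begin{equation}\label{eq:invariance}
\Phi(g^\top cg,g^\top eg)=\Phi(c,e),\qquad g\in\GL_d .
\end{equation}
The substitution $e=c^{1/2}yc^{1/2}$ shows that $c\mapsto\Phi(c,\cdot)$ is a smooth family of distributions.
Write $\partial^\xi$ for the derivative in the direction $\xi\in\Sym_d$.

Let now $(p_0,a_0)$ be a density point of $E$.
For $\chi\in C_c^\infty(\pos_d)$ and $\zeta\in\Sym_d$, the function
\[
\Psi(p,a):=\int\Phi(p+a,q-a)\,(\partial^\zeta\chi)(q-a_0)\diff q
\]
is smooth near $(p_0,a_0)$.
By~\eqref{eq:FE}, for a.e.\ $(p,a)\in E$ and $q>a$, the quantity $\Phi(p+a,q-a)$ is the sum of finite functions of $(p,q)$, of $(a,q)$ and of $(p,a)$.
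As $\partial^\zeta\chi$ has integral zero, it follows that
\begin{equation}\label{eq:alternating}
\Psi(p,a)-\Psi(p',a)-\Psi(p,a')+\Psi(p',a')=0
\end{equation}
for a.e.\ $(p,p',a,a')$ close to $(p_0,p_0,a_0,a_0)$ such that all four pairs lie in $E$.

Take $(p,p',a,a')=(p_0,p_0,a_0,a_0)+\varepsilon(\xi,\xi',\eta,\eta')$, with $\xi,\xi',\eta,\eta'$ in the unit ball of $\Sym_d$.
As $\varepsilon\to0$, the proportion of quadruples satisfying~\eqref{eq:alternating} tends to one.
Meanwhile, the left-hand side of~\eqref{eq:alternating} divided by $\varepsilon^2$ tends uniformly to $\partial_p^{\xi-\xi'}\partial_a^{\eta-\eta'}\Psi(p_0,a_0)$.
So all these mixed derivatives vanish.
This means that
\begin{equation}\label{eq:PDE}
(\partial_c^\eta-\partial_e^\eta)\,\partial_c^\xi\partial_e^\zeta\Phi=0,\qquad\xi,\eta,\zeta\in\Sym_d,
\end{equation}
as a distribution in $e$, at $c=p_0+a_0$.
By~\eqref{eq:invariance}, equation~\eqref{eq:PDE} holds for every $c\in\pos_d$.

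\smallskip
\emph{Step 5: solution.}
The sets $\{(c,e)\in\pos_d^2\colon c+e=z\}$ are convex.
By~\eqref{eq:PDE}, the bilinear form $\Omega(\xi,\zeta):=\partial_c^\xi\partial_e^\zeta\Phi$ is thus a distribution of $z=c+e$ alone.
By~\eqref{eq:invariance}, it is equivariant under the transitive action of $\GL_d$ on $z$.
It therefore equals its average against a smooth compactly supported density on $\GL_d$, and so it is smooth.

At $z=I$, the form $\Omega$ is $\ort_d$-invariant, hence a combination of $\tr[\xi\zeta]$ and $\tr[\xi]\tr[\zeta]$.
Thus
\[
\Omega(\xi,\zeta)=\kappa\tr[z^{-1}\xi z^{-1}\zeta]+\kappa'\tr[z^{-1}\xi]\tr[z^{-1}\zeta]
\]
for some constants $\kappa,\kappa'$.
If $d=1$ we may take $\kappa'=0$.
If $d\ge2$, the symmetry of $\partial_c^\eta\Omega(\xi,\zeta)$ in $\xi$ and $\eta$ gives, at $z=I$,
\[
\kappa'\big(\tr[\xi]\tr[\eta\zeta]-\tr[\eta]\tr[\xi\zeta]\big)=0 .
\]
Choosing $\xi=I$ and $\eta=\zeta\neq0$ traceless shows that $\kappa'=0$ in this case too.

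Hence $\Omega(\xi,\zeta)=-\kappa\,\partial_c^\xi\partial_e^\zeta\log|c+e|$.
So the linear form $\zeta\mapsto\partial_e^\zeta(\Phi+\kappa\log|c+e|)$ depends only on $e$.
It is again equivariant and therefore smooth, and it must equal $\beta\tr[e^{-1}\zeta]$ for some $\beta\in\R$.
Setting $c=I$ and $\alpha:=\kappa-\beta$, we find that $f(y)$ is a.e.\ a constant multiple of $|y|^\beta|I+y|^{-\alpha-\beta}$.
Since $f$ is $\mu$-integrable, $\alpha,\beta>\frac{d-1}2$.
\end{proof}

\section{Absolute continuity}\label{app:ac}

Here we prove Proposition~\ref{prop:ac} under (H1).
We first show that the rotations in the increments spread $(R(n),A(n))$ in every direction except that of $|R(n)|$.
This is a submersion argument of the kind used for convolutions of orbital measures~\cite{Rag}.
The missing direction then comes from the conditional independence.

For a path $(r_0,\dots,r_l)$ in $\pos_d$, with partial sums $a_j:=r_0+\dots+r_j$, consider the vector space
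\[
\mathcal N:=\big\{(H,\kappa)\in\R^{d\times d}\times\Sym_d\colon (H-\kappa a_j)r_j^{-1}\in\Sym_d\ \text{ for }0\le j\le l\big\}.
\]
It contains the line spanned by $(I,0)$.
We call the path \emph{rigid} if $\mathcal N$ equals this line.
By lower semicontinuity of the rank, rigidity is an open condition.

\begin{lemma}\label{lem:rigid}
Under {\rm(H1)}, there is $n\ge1$ such that $(R(0),\dots,R(n-1))$ is rigid with positive probability.
\end{lemma}

\begin{proof}
Fix $r_0$ in the support of $R(0)$ and a non-scalar $x$ in the support of $X(1)$.
Call a path from $r_0$ \emph{admissible} if each step has the form $r_{j+1}=r_j^{1/2}k^\top xk\,r_j^{1/2}$ for some $k\in\ort_d$.
Admissible paths lie in the support of the walk, so it suffices to find a rigid one.
Choose an admissible path $(r_0,\dots,r_l)$ that minimises $\dim\mathcal N$ over all lengths, and let $(H,\kappa)\in\mathcal N$.
By minimality, $(H,\kappa)$ satisfies the defining conditions along every admissible extension.

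Consider such an extension, ending at time $j\ge l$, and put $F:=H-\kappa a_j$.
We claim that $F$ is scalar.
The matrix $Fr_j^{-1}$ is symmetric.
So is $Fr_{j+1}^{-1}=(H-\kappa a_{j+1})r_{j+1}^{-1}+\kappa$, for every admissible next step.
Multiplying both by $r_j^{1/2}$ on the left and on the right, we see that $F':=r_j^{1/2}Fr_j^{-1/2}$ is symmetric and commutes with $k^\top xk$ for all $k\in\ort_d$.
If $F'$ had a proper non-zero eigenspace, $x$ would preserve all subspaces of that dimension, and hence all lines.
This is impossible, as $x$ is not scalar, so the claim holds.

Applying the claim with $j=l$ and $j=l+1$, we find that $\kappa r_{l+1}$ is scalar for every admissible $r_{l+1}$.
If $\kappa\ne0$, all these $r_{l+1}$ are proportional.
They have the same determinant, so they coincide, and again $x$ would be scalar.
Hence $\kappa=0$ and $H$ is scalar.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ac} under {\rm(H1)}]
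Use~\eqref{eq:product} with $h_0:=R(0)^{1/2}$ and $h_j:=\Lambda_j^{1/2}k_j$.
Here $\Lambda_j$ is distributed as the diagonal matrix of eigenvalues of $X(j)$, $k_j$ is Haar distributed on $\ort_d$, and all these matrices are independent.
The determinants $|R(j)|$ are measurable with respect to $\mathcal G:=\sigma(R(0),\Lambda_1,\Lambda_2,\dots)$.
Take $n$ from Lemma~\ref{lem:rigid}, and let $G$ be the event that $(R(0),\dots,R(n-1))$ is rigid.

\smallskip
\emph{Step 1: absolute continuity on hypersurfaces.}
Let $N\in\{n,n+1\}$.
Condition on $\mathcal G$ and consider the smooth map $(k_1,\dots,k_N)\mapsto(R(N),A(N))$, with values in the hypersurface $\{(r,a)\in D\colon|r|=|R(N)|\}$.
We show that it is a submersion on the open set corresponding to $G$.

For $0\le j<n$ and $\omega$ skew-symmetric, replace $k_{j+1}$ with $k_{j+1}e^{\varepsilon\omega}$.
This replaces $g_i$ with $g_ie^{\varepsilon\xi}$ for all $i>j$, where
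\[
\xi:=g_j^{-1}\omega g_j=R(j)^{-1}\omega',\qquad\omega':=g_j^\top\omega g_j .
\]
Note that $\omega'$ is an arbitrary skew-symmetric matrix.
For $\lambda,\kappa\in\Sym_d$, the derivative of $\tr[\lambda R(N)+\kappa A(N)]$ at $\varepsilon=0$ is
\[
2\tr\big[(H-\kappa A(j))R(j)^{-1}\omega'\big],\qquad H:=\lambda R(N)+\kappa A(N).
\]
If all these derivatives vanish, then $(H,\kappa)\in\mathcal N$.
On $G$, this forces $\kappa=0$ and $\lambda\in\R\,R(N)^{-1}$.
So the image of the differential has codimension one in $\Sym_d^2$, as required.

Consequently, given $\mathcal G$ and on $G$, the law of $(R(N),A(N))$ is absolutely continuous with respect to the surface measure of its hypersurface.

\smallskip
\emph{Step 2: the determinant.}
Let $\Pi$ be the law of $(L(n),A(n),L(n+1))$, with coordinates $(p,a,q)$, and let $\Pi'\le\Pi$ be the law of this triple on $G$.
By (ii), Lemma~\ref{lem:domination} applies.
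By~\eqref{eq:L},
\[
|R(n)|=\frac{|a|^2}{|p+a|},\qquad |R(n+1)|=\frac{|a|^2}{|q-a|}=:w .
\]
Let $\Sigma:=\{b\in\pos_d\colon\tr[b]=1\}$ and $b:=a/\tr[a]$.
For fixed $q$ and $b$, the function $t\mapsto|tb|^2/|q-tb|$ increases from $0$ to $\infty$ on $\{t>0\colon tb<q\}$, with positive derivative.
So $(a,q)\mapsto(q,b,w)$ is a real-analytic diffeomorphism from $D$ onto $\pos_d\times\Sigma\times(0,\infty)$.

By Step~1 with $N=n+1$, the conditional law of $b$ given $(q,w)$ under $\Pi'$ is absolutely continuous on $\Sigma$.
Under $\Pi''$, this is also the conditional law of $b$ given $(p,q,w)$.

For fixed $(p,q,w)$, the quantity $|a|^2/|p+a|$ is a positive real-analytic function of $b$ on the convex set $\Sigma$.
Since $a<q$, it is at most $\tr[q]^{2d}|b|^2/|p|$.
As $d\ge2$, the determinant $|b|$ takes arbitrarily small values on $\Sigma$, so this function is not constant.
Its gradient is then non-zero a.e., and it maps absolutely continuous measures to absolutely continuous measures.
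Hence $|R(n)|$ has an absolutely continuous law under $\Pi''$, and so also under $\Pi'\ll\Pi''$.

\smallskip
\emph{Step 3: conclusion.}
Let $Z\subset D$ be a Lebesgue null set.
By Fubini's theorem, $Z\cap\{|r|=v\}$ has zero surface measure for all $v>0$ outside a null set.
By Step~2, on $G$ the variable $|R(n)|$ a.s.\ avoids this null set.
By Step~1 with $N=n$, on $G$ the pair $(R(n),A(n))$ then a.s.\ avoids $Z$.
So the law of $(R(n),A(n))$ on $G$ is absolutely continuous, and it is non-zero by Lemma~\ref{lem:rigid}.
\end{proof}

\end{document}
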